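\documentclass[11pt]{amsart}
\usepackage[a4paper,left=2.5cm,right=2.5cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\title[Classification of admissible $k$-Yamabe solitons]{A Liouville theorem and the classification of admissible $k$-Yamabe gradient solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espinal and S\'aez studied the rotationally symmetric admissible solitons of the $k$-Yamabe flow. For $2\le k\le n$ we remove the symmetry hypothesis in two ways. First, if $n<2k+\sqrt n$, every entire admissible solution of their steady or shrinking soliton equation is radial, with no condition at infinity. For steady solitons this range is optimal. Second, we classify all complete admissible gradient solitons, without assuming conformal flatness or a sign of the Ricci curvature. We also find the exact asymptotics of the radial solitons, which answers the questions on shrinkers raised by Espinal and S\'aez.
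\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C18, 53C21, 35B53, 35C08, 35J60}

\section{Introduction and main results}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\ge3$, with Schouten tensor
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}g\Big).
\]
We write $\sigma_j(g)$ for the $j$-th elementary symmetric function of the eigenvalues of $g^{-1}A_g$. The metric is \emph{admissible} if these eigenvalues lie in $\Gamma_k^+=\{\sigma_1,\dots,\sigma_k>0\}$. On such metrics the $k$-Yamabe flow
\begin{equation}\label{flow}
\partial_tg=-\sigma_k^{1/k}(g)\,g
\end{equation}
is parabolic. Its solitons are the solutions of
\begin{equation}\label{soliton}
(\sigma_k^{1/k}(g)-\rho)\,g=\tfrac12\mathcal L_Xg ,
\end{equation}
and the cases $\rho>0$, $\rho=0$, $\rho<0$ are called shrinking, steady and expanding. A \emph{gradient} soliton has $X=\nabla\varphi$. We call it \emph{trivial} if $\nabla^2\varphi\equiv0$.

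For $k=1$, \eqref{flow} is the Yamabe flow. Daskalopoulos and Sesum \cite{DS} classified its conformally flat rotationally symmetric solitons, and precise asymptotics are in \cite{Hsu,DKS}. After the works \cite{CSZ,CMM,He}, Maeta \cite{Maeta} recently classified all complete gradient Yamabe solitons.

From now on $2\le k\le n$. Catino, Mantegazza and Mazzieri \cite{CMM} proved that a complete noncompact gradient soliton with $\Ric\ge0$ and nonconstant potential is a product or is rotationally symmetric. Espinal and S\'aez \cite{ES} reduced the rotationally symmetric case to the equation
\begin{equation}\label{E}
\sigma_k^{1/k}(g)=\rho+2\theta\,(1+x\cdot Dv),\qquad g=e^{2v}|dx|^2\ \text{ on }\RR^n .
\end{equation}
(Their unknown $u$ is given by $u^{4k/(n+2k)}=e^{2v}$.) By an \emph{entire solution} we mean a smooth admissible solution on $\RR^n$, and we put
\[
w=|x|^2e^{2v}.
\]
The main results of \cite{ES} determine when radial entire solutions exist and bound their decay. Two questions on shrinkers are left open there. For $n>2k$ and $\rho>2\theta$, is the decay slow ($w\asymp1$) or fast ($w\asymp|x|^{-2}$)? For $n=2k$, which rates $w\asymp|x|^{-2d}$ occur?

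Equation \eqref{E} is \eqref{soliton} with $X=2\theta x$. For $\theta\ne0$ this field is a gradient only if $v$ is radial, so the theory of gradient solitons says nothing about other solutions. For $\theta=0$, entire solutions are round spheres by the Liouville theorem of A.~Li and Y.Y.~Li \cite{LL}. Our main result treats $\theta\ne0$.

\begin{thm}[Liouville theorem]\label{liouville}
Let $v$ be an entire solution of \eqref{E} with $\theta\neq0$. Then $\theta>0$, and $v$ is radial in each of the following cases:
\begin{enumerate}
\item $n\le 2k$;
\item $\rho\ge0$ and $n<2k+\sqrt n$;
\item $\rho>0$ and $w$ is bounded.
\end{enumerate}
\end{thm}

In (1) and (2) nothing is assumed at infinity, not even completeness. The inequality $n<2k+\sqrt n$ says that the Schouten tensor of $\mathbb H^2\times\Sp^{n-2}$ lies outside $\overline{\Gamma_k^+}$. It cannot be relaxed.

\begin{thm}[Non-radial solitons]\label{nonradial}
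Let $n\ge2k+2$, $\theta>0$ and
\[
-1<\frac{\rho}{2\theta}\le\frac{(n-2k)^2-n}{(n-1)(n-2k)} .
\]
Then \eqref{E} has a non-radial entire solution, which is complete if $\rho\le0$. In particular, for $\rho=0$ and $\theta>0$, all entire solutions are radial if and only if $n<2k+\sqrt n$.
\end{thm}

The next theorem describes the radial solutions. The existence range is that of \cite{ES}, and we include a short proof because it also gives uniqueness. What is new are the exact asymptotics. Set $c_{n,k}=\frac12\big[\frac{n-2k}{k}\binom{n-1}{k-1}\big]^{1/k}$ for $n>2k$.

\begin{thm}[Asymptotic behavior]\label{radial}
Let $\theta>0$. Radial entire solutions exist if and only if either $n\ge2k$ and $\rho>-2\theta$, or $n<2k$ and $\rho\ge2\theta$. There is then exactly one for each value of $v(0)$. As $|x|\to\infty$ it behaves as follows, where $C$ is a positive constant.
\begin{enumerate}
\item \textbf{Expanders.} $w\sim C|x|^{-\rho/\theta}$.
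\item \textbf{Steady solitons.} If $n>2k$, then $\theta w\sim c_{n,k}\log|x|$. If $n=2k$, then
\[
(2\theta w)^k\sim\binom{2k-1}{k-1}\Big(\frac k{k-2}\Big)^{k-1}(\log|x|)^{k-2}\quad(k\ge3),\qquad
(2\theta w)^2\sim6\log\log|x|\quad(k=2).
\]
\item \textbf{Shrinkers.} If $n>2k$, then $w\to c_{n,k}/\rho$. If $n<2k$, then $w\sim C|x|^{-2}$. If $n=2k$, then $w\sim C|x|^{-2d}$, where $d$ is the unique number in $(0,\min\{1,\frac\rho{2\theta}\})$ with
\begin{equation}\label{d}
\int_{-d}^1\frac{t(1-t^2)^{k-1}}{(\rho+2\theta t)^k}\,dt=0 .
\end{equation}
The map $\rho/\theta\mapsto d$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$.
\end{enumerate}
The metric is incomplete if $\rho>0$ and $n\le2k$, and complete otherwise.
\end{thm}

Thus fast decay never occurs for $n>2k$, and neither does the periodic behavior that was not excluded in \cite{ES}. For steady solitons with $n=2k$, $w$ grows more slowly than the bound $(\log|x|)^{1-2/n}$ given there.

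Finally we consider gradient solitons on arbitrary manifolds. For a manifold $(N,g_N)$ of dimension $n-1$ and $p\in\RR$, put
\begin{equation}\label{Lambda}
\Lambda(p)=\frac1{n-2}\Big(\Ric_N-\frac{R_N}{2(n-1)}I\Big)-\frac{p^2}2I,\qquad \mu(p)=\frac{\tr\Lambda(p)}{n-1},
\end{equation}
\begin{equation}\label{PQ}
P=\sigma_{k-1}(\Lambda),\qquad Q=\frac{\sigma_k(\Lambda)}{\sigma_{k-1}(\Lambda)}-\mu .
\end{equation}

\begin{thm}[Classification of gradient solitons]\label{gradient}
The nontrivial complete admissible gradient $k$-Yamabe solitons are exactly the following.
\begin{enumerate}
\item The complete radial solitons of Theorem \ref{radial}.
\item For $n>2k$ and $\rho>0$, warped products $g=dr^2+\varphi'(r)^2g_N$ on $\RR\times N$, with $\varphi'>0$. Here $N$ is any complete manifold such that $\tr(\Ric_N^j)$ is constant for $1\le j\le k$, $\Lambda(\rho)\in\Gamma_{k-1}^+$, and either
\[
\text{\rm(a)}\ \ Q(\rho)>0,\qquad\text{or}\qquad\text{\rm(b)}\ \ Q(\rho)=0\ \text{ and }\ (k-1)|Q'(\rho)|>2k\rho .
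\]
Up to translation of $r$, there is exactly one warping function in case {\rm(a)}, and there is a one-parameter family in case {\rm(b)}. In both cases $\varphi''\to-\rho$ as $r\to-\infty$, and $\varphi'$ has a finite positive limit as $r\to+\infty$.
\end{enumerate}
In particular, all steady and expanding ones are rotationally symmetric.
\end{thm}

Condition (a) says that the asymptotic cone $dr^2+\rho^2r^2g_N$ is admissible. These solitons correspond to those found for $k=1$ in \cite{He,DKS,Maeta}. Case (b) has no such counterpart. It occurs for $k=2$ and $n\ge9$ (Remark \ref{example}), and gives a continuum of shrinkers with the same asymptotic cone.

We do not find every nonzero ratio $\rho/\theta$ for which non-radial solutions of \eqref{E} exist. Outside the range of Theorem \ref{nonradial}, we leave this open for expanders with $n>2k$ and for shrinkers with $n\ge2k+\sqrt n$.

\subsubsection*{Organization of this paper}
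Section \ref{sec:pre} lists the known results we use. Sections \ref{sec:ode} and \ref{sec:asym} prove Theorems \ref{nonradial} and \ref{radial}, and Section \ref{sec:grad} proves Theorem \ref{gradient}. Section \ref{sec:est} contains an interior gradient estimate for \eqref{flow} that requires only an upper bound for the conformal factor. Section \ref{sec:sym} uses it to prove Theorem \ref{liouville}. The last two sections do not depend on Sections \ref{sec:ode}--\ref{sec:grad}.

\section{Preliminaries}\label{sec:pre}

We write $f=\sigma_k^{1/k}$ and identify symmetric matrices with their eigenvalues. The following facts are standard \cite{CNS}. The cone $\Gamma_k^+$ is convex. On it $f$ is concave, $F=(\partial f/\partial M_{ij})$ is positive definite and $\tr F\ge1$. Hence
\begin{equation}\label{mono}
M\in\Gamma_k^+,\quad M'\ge M+tI,\quad t\ge0\quad\Longrightarrow\quad M'\in\Gamma_k^+,\quad f(M')\ge f(M)+t .
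\end{equation}
Since $\sigma_2>0$, we have $|M|\le\tr M$ on $\Gamma_k^+$. A vector $(\lambda_0,\lambda')\in\RR\times\RR^{n-1}$ lies in $\Gamma_k^+$ if and only if $\lambda'\in\Gamma_{k-1}^+$ and $\sigma_k(\lambda_0,\lambda')>0$.

Under a conformal change,
\begin{equation}\label{law}
A_{e^{2\xi}g}=A_g-\nabla^2\xi+d\xi\otimes d\xi-\tfrac12|\nabla\xi|^2g .
\end{equation}
We denote the Schouten tensor of $e^{2v}|dx|^2$ by $W[v]=-D^2v+Dv\otimes Dv-\frac12|Dv|^2I$. If $g$ is locally conformally flat, then $A_g$ is a Codazzi tensor and its Newton tensors $T_j$ are divergence free \cite{V}. Admissible metrics have $\Ric\ge0$ when $n\le2k$ \cite{GVW}.

If $e^{2v}|dx|^2$ is admissible on $\RR^n$, then $e^{(n-2)v/2}$ is superharmonic. So for every ball $B_r(x_0)$,
\begin{equation}\label{super}
e^{v(x)}\ge\min\Big\{1,\frac{r^2}{|x-x_0|^2}\Big\}\min_{\partial B_r(x_0)}e^v .
\end{equation}

\begin{pro}[Y.Y. Li]\label{Li}
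Let $v\in C^{1,1}_{loc}(\RR^n\setminus\{0\})$ satisfy $W[v]\in\overline{\Gamma_k^+}$ and $f(W[v])=ce^{2v}$ almost everywhere, where $c\ge0$ is a constant. If $c=0$, or if $v$ is unbounded near $0$, then $v$ is radial.
\end{pro}

For $c=0$ this is \cite[Theorem 1.4]{Li2}. For $c>0$ the equation is uniformly elliptic on compact sets, so $v\in C^2$ by the Evans--Krylov theorem and \cite[Theorem 1.2]{Li1} applies.

\begin{lem}[\cite{LL}; see also \cite{Li1}]\label{conical}
Let $U$ be positive and superharmonic in a punctured ball centered at $z$, with $U(z):=\liminf_{x\to z}U<\infty$. Any two $C^1$ functions touching $U$ from below at $z$ have the same gradient there.
\end{lem}

\begin{pro}[Tashiro \cite{T}; see also \cite{CMM}]\label{tashiro}
Let $(M,g)$ be complete, and let $\varphi$ be a nonconstant function whose Hessian is pointwise proportional to $g$. If $\varphi$ has no critical point, then $M=\RR\times N$ with $N$ complete, $\varphi=\varphi(r)$, $\varphi'>0$ and $g=dr^2+\varphi'(r)^2g_N$. Otherwise $M$ is $\RR^n$ or $\Sp^n$, and in polar coordinates about any critical point we have $\varphi=\varphi(r)$, $\varphi''(0)\ne0$ and $g=dr^2+(\varphi'(r)/\varphi''(0))^2g_{\Sp^{n-1}}$.
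\end{pro}

Evaluating \eqref{E} at the origin gives $\rho+2\theta>0$. When $\theta>0$, replacing $g$ by $2\theta g$ changes $(\rho,\theta)$ into $(\frac\rho{2\theta},\frac12)$. \emph{Unless stated otherwise we assume $2\theta=1$}, so that $\rho>-1$. With $x=e^s\omega$, $\omega\in\Sp^{n-1}$, and $\xi=v+s$, equation \eqref{E} becomes
\begin{equation}\label{cyl}
\sigma_k^{1/k}(g)=\rho+\xi_s,\qquad g=e^{2\xi}(ds^2+g_{\Sp^{n-1}}),\qquad w=e^{2\xi}.
\end{equation}
It is invariant under rotations and under translations of $s$.

\section{ODE analysis}\label{sec:ode}

\subsection{The phase-plane system}
Let $g=e^{2\xi(s)}(ds^2+g_N)$ and $p=\xi'$. By \eqref{law}, the eigenvalues of $e^{2\xi}g^{-1}A_g$ are $-p'-\mu(p)$ and those of $\Lambda(p)$, with $\Lambda,\mu$ as in \eqref{Lambda}. Hence $e^{2k\xi}\sigma_k(g)=P(Q-p')$. Put $\mathcal I=\{p:\Lambda(p)\in\Gamma_{k-1}^+\}$. Admissible solutions of $\sigma_k^{1/k}(g)=\rho+p$ correspond to orbits of
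\begin{equation}\label{sys}
\xi'=p,\qquad p'=Q(p)-e^{2k\xi}\frac{(\rho+p)^k}{P(p)}
\end{equation}
in the \emph{admissible region} $\{p\in\mathcal I,\ p>-\rho\}$. We use two properties of this system.
\begin{itemize}
\item[(O1)] If $-\rho\in\mathcal I$ and $Q(-\rho)\ge0$, no orbit reaches $p=-\rho$ in finite forward time. Indeed, $(\rho+p)'\ge-C(\rho+p)$ locally near that line.
\item[(O2)] At a zero of $p'$ we have $p''=-2kp\,e^{2k\xi}(\rho+p)^k/P$, which has the sign of $-p$.
\end{itemize}
For radial solutions, $N=\Sp^{n-1}$ and
\begin{equation}\label{round}
\mu=\frac{1-p^2}2,\qquad P=\binom{n-1}{k-1}\mu^{k-1},\qquad Q=\frac{n-2k}k\mu,\qquad\mathcal I=(-1,1).
\end{equation}

\subsection{Existence near the origin}
\begin{lem}\label{local}
Let $k\le l\le n$ and $r=|(x_1,\dots,x_l)|$. For each value of $v(0)$, equation \eqref{E} has a unique smooth admissible solution $v=v(r)$ near $r=0$. For small $r>0$, the function $p=1+rv_r$ is less than $1$ and has negative derivative.
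\end{lem}

\begin{proof}
In this proof let $s=\log r$, $w=r^2e^{2v}$ and $Y=(1-p)/w$. Then $w'=2w(1-wY)$. The eigenvalues of $g^{-1}A_g$ are
\[
Y'+Y-\tfrac32wY^2,\qquad Y-\tfrac12wY^2\ \ (l-1\text{ times}),\qquad-\tfrac12wY^2\ \ (n-l\text{ times}),
\]
and \eqref{E} says that $f$ of them equals $\rho+1-wY$. Let $Y_0=(1+\rho)\binom lk^{-1/k}$. Near $(w,Y)=(0,Y_0)$ we can solve for $Y'$. The resulting smooth system has a saddle at $(0,Y_0)$, with eigenvalues $2$ and $-l$ and stable manifold $\{w=0\}$.

A smooth admissible solution tends to this saddle as $s\to-\infty$. It therefore lies on the unstable manifold, which is a smooth graph $Y=Y(w)$. So the solutions we seek are those of the regular equation $dv/d(r^2)=-\frac12e^{2v}Y(r^2e^{2v})$. Finally, $p=1-wY(w)$.
\end{proof}

\subsection{Global existence of orbits}\label{sec:global}
We prove the first two sentences of Theorem \ref{radial}. Take the orbit given by Lemma \ref{local} with $l=n$. With $\rho_+=\max\{\rho,0\}$, equations \eqref{sys} and \eqref{round} give
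\begin{equation}\label{energy}
E:=\binom nke^{(n-2k)\xi}\mu^k-\rho_+^ke^{n\xi},\qquad E'=ne^{n\xi}\,p\,\big((\rho+p)^k-\rho_+^k\big)\ge0 .
\end{equation}
(The function $E$ is the first integral for radial metrics of constant $\sigma_k$-curvature \cite{V,CHY}.) As $s\to-\infty$ we have $\mu=O(e^{2\xi})$ and $E'>0$. Hence $E(-\infty)=0$ and $E>0$.

It follows that $|p|$ cannot approach $1$ in finite time. If $\rho\ge1$, the orbit is therefore global. If $|\rho|<1$ and $n\ge2k$, it is global by (O1). If $n<2k$, then
\begin{equation}\label{fast}
p'\le-\frac{2k-n}{2k}(1-p^2).
\end{equation}
A global orbit then has $p\to-1$, which forces $\rho\ge1$.

\begin{proof}[Proof of Theorem \ref{nonradial}]
Apply Lemma \ref{local} with $l=n-1$, and put $s=\log r$, $\xi=v+s$. The equation again has the form \eqref{sys}, where $P,Q$ are defined by \eqref{PQ} with
\[
\mu=\frac{1-p^2}2,\qquad\Lambda=\mu\,(1,\dots,1,-t),\qquad t=\frac{1-p}{1+p}.
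\]
For the vector $e=(1,\dots,1,-1)\in\RR^{n-1}$ we have $\sigma_j(e)=\binom{n-1}j\frac{n-1-2j}{n-1}$. Thus
\[
PQ=\mu^k\sigma_{k-1}(e)\,(t_*-t),\qquad t_*=\frac{(n-k)(n-2k-1)}{k(n-2k+1)} .
\]
For $|p|<1$ we have $\Lambda\in\Gamma_{k-1}^+$ whenever $t<\frac{n-k}{k-1}$, and so whenever $t\le t_*$. The hypothesis on $\rho$ reads $\frac{1+\rho}{1-\rho}\le t_*$. Therefore $[-\rho,1)\subset\mathcal I$ and $Q(-\rho)\ge0$.

By (O1) and the bound $p'\le Q\le C(1-p)$, the orbit stays in $-\rho<p<1$ for all $s$. The solution $v$ is entire, nonconstant and independent of $x_n$, so it is not radial. If $\rho\le0$, then $p>0$. This gives $e^v\ge c/(1+|x|)$, and $g$ is complete.
\end{proof}

\section{Asymptotic behavior}\label{sec:asym}

We finish the proof of Theorem \ref{radial}. If $n=2k$, then $Q=0$ and $p'<0$, and separating variables in \eqref{sys} gives
\begin{equation}\label{separate}
w^k=2k\int_p^1\frac{tP(t)}{(\rho+t)^k}\,dt .
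\end{equation}

\subsection{Expanding and steady solitons}
Here $p>0$, so $p$ decreases by (O2) and Lemma \ref{local}. We claim that $\xi\to\infty$. Otherwise $p\to0$ and $\rho=0$. For $n>2k$ this gives $p'\to Q(0)>0$, and for $n=2k$ the integral in \eqref{separate} diverges. Both are contradictions. Next, $p\to-\rho$, since otherwise $p'\to-\infty$.

If $\rho<0$, then $q=\rho+p$ satisfies $q'\le C-ce^{-2k\rho s}q^k$ for $s\ge0$. For large $K$ the function $Ke^{2\rho s}$ is a supersolution. So $q$ is integrable and $\xi+\rho s$ converges, which is (1).

If $\rho=0$ and $n>2k$, then $Y=pw$ satisfies $Y'=w(Q-Y^k/P)+2pY$. As $w\to\infty$ and $p\to0$, it follows that $Y^k\to P(0)Q(0)=c_{n,k}^k$. Hence $w'=2Y\to2c_{n,k}$.

Let $\rho=0$ and $n=2k$, and put $b=2kP(0)=k2^{2-k}\binom{2k-1}{k-1}$. For $k\ge3$, \eqref{separate} gives $w^kp^{k-2}\to\frac b{k-2}$. Since $w'=2pw$,
\[
\big(w^{\frac k{k-2}}\big)'\longrightarrow\frac{2k}{k-2}\Big(\frac b{k-2}\Big)^{\frac1{k-2}},
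\]
and the stated formula follows by integration. For $k=2$, \eqref{separate} gives $w^2=6\log(1/p)+O(1)$. Then $y=e^{w^2/6}$ satisfies $y'\asymp\log y$, so $\log y\sim\log s$.

\subsection{Shrinking solitons}
If $n>2k$, the set $\{E\ge E|_{s=0}\}$ is compact in $\RR\times(-1,1)$. By \eqref{energy} and LaSalle's principle, the orbit converges to the only equilibrium, where $p=0$ and $\rho w=c_{n,k}$. If $n<2k$, then $1+p$ decays exponentially by \eqref{fast}, so $\xi+s$ converges.

If $n=2k$, then $p$ decreases to a limit $-d$. We have $d>0$, since otherwise $p'\le-c<0$ for $s\ge0$. So $w$ decays exponentially. The monotonicity of $E$ gives $d<1$. Then $(\log(\rho+p))'\ge-Cw^k$ gives $d<\rho$, and $|p'|\le Cw^k$ shows that $\xi+ds$ converges. Letting $s\to\infty$ in \eqref{separate} gives \eqref{d}.

The integral $\int_{-d}^1t(1-t^2)^{k-1}(1+t/\rho)^{-k}dt$ has negative derivative in $d$ and positive derivative in $\rho$. So $d$ is unique, and it is a continuous increasing function of $\rho$. It tends to $0$ with $\rho$ because $d<\rho$. It tends to $1$ as $\rho\to\infty$, because for fixed $d<1$ the integral has a positive limit.

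In every case $g$ is complete if and only if $\int^\infty w^{1/2}ds=\infty$. Undoing the normalization $2\theta=1$ gives Theorem \ref{radial}.\qed

\section{Complete gradient solitons and proof of Theorem \ref{gradient}}\label{sec:grad}

By Proposition \ref{tashiro}, $g=dr^2+\psi(r)^2g_N$. Put $\psi=e^\xi$ and $ds=dr/\psi$, so that $p=\psi_r$. Admissibility gives $p\in\mathcal I$, which is bounded. Hence $s$ ranges over all of $\RR$.

If $\varphi$ has a critical point, we obtain a radial entire solution of \eqref{E} with $2\theta=\varphi''(0)$. By Theorem \ref{liouville}, $\theta>0$. So $\varphi$ has no maximum, $M=\RR^n$, and we are in case (1). Conversely, radial solutions are gradient solitons.

It remains to study $M=\RR\times N$ with $\psi=\varphi'$ nonconstant. Then \eqref{sys} holds, for the given $\rho$, at each point of $N$. Fix such a point. The set $\mathcal I$ is a symmetric open interval, and $P$ vanishes at its endpoints. Regard $P$ and $Q$ as functions of $\mu$. Since $d\sigma_j(\Lambda)/d\mu=(n-j)\sigma_{j-1}(\Lambda)$, the Newton--Maclaurin inequalities give
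\begin{equation}\label{newton}
\frac{dP}{d\mu}>0,\qquad Q\le\frac{n-2k}k\mu,\qquad\frac{dQ}{d\mu}\ge\frac{n-2k}k .
\end{equation}

\subsection{Necessary conditions}
\begin{lem}\label{necessary}
We have $n>2k$, $Q(0)>0$ and $\rho>0$, and $\xi$ does not tend monotonically to $-\infty$ as $s\to-\infty$. The functions $\tr(\Ric_N^j)$, $j\le k$, are constant.
\end{lem}

\begin{proof}
If $Q\le0$ on $\mathcal I$, then $\psi$ is positive and strictly concave on $\RR$, which is impossible. By \eqref{newton}, $n>2k$ and $Q(0)=\max Q>0$.

Suppose $p\ge0$ near $r=-\infty$. Then $\psi$ has a limit $\psi_0\ge0$ there and $\liminf p=0$, so $\rho\ge0$. If $\rho\psi_0=0$, then $p'\ge Q(0)/2$ whenever $p$ is small and $s$ is very negative. Followed backwards, $p$ would become negative. So $\rho\psi_0>0$. This excludes the monotone limit $-\infty$. It also excludes $\rho\le0$, since in that case $p>0$ everywhere.

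At each point of $N$, $P$ and $Z=PQ$ are even polynomials in $p$, and $p'P=Z-e^{2k\xi}(\rho+p)^k$. Suppose $P$ differs at two points of $N$. Subtract the two equations, on an interval where $p'\ne0$. We find $p'=S(p)$ and $e^{2k\xi}(\rho+p)^k=T(p)$, where $S$ and $T$ are nonzero even rational functions. Logarithmic differentiation gives
\[
\frac k{\rho+p}=\frac{T'(p)}{T(p)}-\frac{2kp}{S(p)} .
\]
The right side is odd and the left side is not. So $P$, and then $Z$, is the same at all points of $N$. Equivalently, $\sigma_j(\Lambda(0))$ is constant for $j\le k$. By Newton's identities this is the last assertion.
\end{proof}

In the rest of the section $n>2k$, $\rho>0$, $Q(0)>0$, and $P,Q,\mathcal I$ do not depend on the point of $N$. The only equilibrium is $B=(\xi_B,0)$, where $e^{2k\xi_B}\rho^k=P(0)Q(0)$. It is a sink, because its linearization has trace $-kQ(0)/\rho$ and determinant $2kQ(0)$.

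\begin{lem}\label{lyapunov}
There is $C$ such that $\xi(s_2)\le\max\{\xi(s_1),\xi_B\}+C$ along every orbit whenever $s_1\le s_2$. No point of the admissible region other than $B$ is an $\alpha$- or $\omega$-limit point of an orbit.
\end{lem}

\begin{proof}
View $P,Q$ as functions of $y=p^2/2<y_*$, where $y_*$ corresponds to $\partial\mathcal I$. Consider the scalar equation
\[
\frac{dy}{d\xi}=G(\xi,y):=Q-e^{2k\xi}\rho^k/P .
\]
The function $G$ decreases in $y$ and tends to $-\infty$ as $y\to y_*$, and $G(\xi,0)=Q(0)(1-e^{2k(\xi-\xi_B)})$. Take the solution through a point $(\xi,y)\ne(\xi_B,0)$ with $y\ge0$, and continue it to the right. It crosses the half-line $\{y=0,\ \xi>\xi_B\}$ transversally, at an abscissa $H(\xi,y)$ with
\[
\xi\le H\le\max\{\xi,\xi_B\}+C .
\]
The function $H$ is smooth, $H_y>0$ and $H_\xi+GH_y=0$. Along \eqref{sys},
\[
H'=-H_y\,e^{2k\xi}\,p\,\big((\rho+p)^k-\rho^k\big)/P\le0,
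\]
with equality only where $p=0$. So $H$ decreases strictly along nonconstant orbits. Both assertions follow.
\end{proof}

\begin{lem}\label{backward}
Along a nontrivial complete soliton, $\xi\to\infty$ and $p\to-\rho$ as $s\to-\infty$, and $p'>0$ near $-\infty$. Moreover $\rho\in\mathcal I$ and $Q(\rho)\ge0$.
\end{lem}

\begin{proof}
By Lemma \ref{lyapunov}, and since $B$ is a sink, the orbit has no $\alpha$-limit point on $\{p=0\}$. Critical points of $\xi$ are maxima above $\xi_B$ or minima below $\xi_B$. If they accumulated at $-\infty$, the maxima would lie in $[\xi_B,\xi_B+C]$ and produce such a limit point. So $\xi$ is monotone near $-\infty$, and for the same reason its limit is infinite. By Lemma \ref{necessary}, $\xi\to\infty$, and $p<0$ near $-\infty$.

By (O2), $p$ is monotone near $-\infty$. Its limit is $-\rho$, since otherwise $p'\to-\infty$. As $p>-\rho$, we get $p'>0$ near $-\infty$, that is,
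\begin{equation}\label{below}
0<e^{2k\xi}(\rho+p)^k<PQ .
\end{equation}
It remains to exclude $-\rho\in\partial\mathcal I$. In that case $P\to0$. By \eqref{below}, $\sigma_k(\Lambda)>\mu P>0$, so $\Lambda\in\Gamma_k^+$. Maclaurin's inequality then gives $|\Lambda|\le(n-1)\mu\le CP^{1/(k-1)}\to0$. Thus $\Lambda(-\rho)=0$ and $PQ=O((\rho+p)^k)$, which contradicts \eqref{below}.
\end{proof}

\subsection{Orbits coming from a cone}
Assume $\rho\in\mathcal I$ and $Q(\rho)\ge0$. By \eqref{newton} this implies $Q(0)>0$. Put $q=\rho+p$. We count the orbits that behave as in Lemma \ref{backward}.

\subsubsection*{Case $Q(\rho)>0$}
Let $\epsilon=e^{-2\xi}$ and $Y=q/\epsilon$, which is bounded by \eqref{below}. After multiplying the vector field by $\epsilon$, the system is
\[
\dot\epsilon=-2p\epsilon^2,\qquad\dot Y=Q-Y^k/P+2p\epsilon Y,\qquad p=\epsilon Y-\rho .
\]
The orbit must come from the only equilibrium in $\{\epsilon=0,\ Y\ge0\}$, where $Y^k=P(\rho)Q(\rho)$. This point is a saddle-node. It attracts in the $Y$ direction, and $\dot\epsilon\sim2\rho\epsilon^2$. So $\{\epsilon>0\}$ is its saddle side, and exactly one orbit there emanates from it.

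\subsubsection*{Case $Q(\rho)=0$}
Let $Y=e^{2k\xi}q^{k-1}$, which is again bounded by \eqref{below}. Then
\[
q'=q\Big(\frac Qq-\frac YP\Big),\qquad Y'=Y\Big(2kp+(k-1)\Big(\frac Qq-\frac YP\Big)\Big).
\]
This system is smooth up to $q=0$, where $Q/q=|Q'(\rho)|>0$. On that line
\[
Y'=Y\big(\beta-(k-1)Y/P(\rho)\big),\qquad\beta=(k-1)|Q'(\rho)|-2k\rho,
\]
and the orbit must come from an equilibrium on it.

If $\beta\le0$, that equilibrium is the origin. Then $q$ decays exponentially as $s\to-\infty$, and $(\log Y)'\le Cq$ contradicts $Y\to0$. If $\beta>0$, the origin is a source, and the other equilibrium is a saddle with one unstable branch in $\{q>0\}$. We get a one-parameter family of orbits.

\subsubsection*{Forward behavior}
All these orbits exist for all $s$. This follows from (O1) and the fact that $p'\to-\infty$ as $p\to\sup\mathcal I$ with $\xi$ bounded. By Lemma \ref{lyapunov}, $\xi$ is bounded above for $s\ge0$.

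If $\xi$ has infinitely many maxima or a finite limit, there is an $\omega$-limit point on $\{p=0\}$. It must be the sink $B$, so the orbit converges to $B$. Otherwise $\xi\to-\infty$ and eventually $p<0$. But $Q\ge cq$ on $[-\rho,0]$ by \eqref{newton}, so $q'\ge cq/2$ for large $s$, which is impossible.

Hence every such orbit converges to $B$. In particular $r$ ranges over $\RR$ and the metric is complete. This proves Theorem \ref{gradient}.\qed

\begin{remark}\label{example}
For $k=2$ we have $Q=\frac{n-4}2\mu-\frac{|b|^2}{2(n-1)\mu}$, where $b$ is the trace-free part of $\Lambda$. At a zero $\rho\in\mathcal I$ of $Q$, $|Q'(\rho)|=(n-4)\rho$. So case (b) occurs for every $n\ge9$: take for $N$ a product of two round spheres that is close to Einstein but not Einstein.
\end{remark}

\section{Interior estimates for the flow}\label{sec:est}

In this section $g(t)=e^{2v(x,t)}|dx|^2$ is a smooth admissible solution of \eqref{flow} on $\overline{B_1}\times[-1,0]$. The two results below are parabolic versions of the local estimates of \cite{GW1,Chen,Li2}. The first is proved by a two-point maximum principle, as in \cite{AC}. The modulus is a perturbation of the one given by the method of moving spheres.

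\begin{pro}\label{C1}
If $v\le0$, then $|De^v|\le C(n)$ on $B_{1/2}\times[-\frac12,0]$.
\end{pro}

\begin{proof}
\emph{Step 1: the modulus.} For a positive function $\tau(z)$ and $q\in[0,1]$, set $\tau_1=\frac\tau{1+\tau}$ and
\[
G_\perp=\frac{\tau-q^2\tau_1}2-(1-q)^2,\qquad
G_\parallel=(1+q)^2-\tau'\Big(1+\frac q{1+\tau}\Big)^2-\frac{\tau-q^2\tau_1}2 .
\]
In this step $q=e^{-z}$. First take $\tau=2\frac{1-q}{1+q}$. Then $\tau'=\frac{4q}{(1+q)^2}$ and $\tau_1\ge\frac23(1-q)$, and
\[
G_\perp=\tfrac12q^2\tau\tau_1\ge\tfrac13q^2(1-q)^2,\qquad
G_\parallel=q\tau_1\Big[\tau'\Big(2+q+\frac q{1+\tau}\Big)-\frac{q\tau}2\Big]\ge\tfrac43q^2(1-q).
\]
Now add $\chi/100$ to $\tau$, where $\chi=(1-q^2)^2\sqrt q$. This increases $G_\perp$. Since $\chi'=-\chi/2+4q^{5/2}(1-q^2)$, it lowers $G_\parallel$ by at most
\[
\tfrac1{100}\Big[\chi'\Big(1+\frac q{1+\tau}\Big)^2+\frac\chi2\Big]\le\tfrac{32}{100}q^2(1-q).
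\]
The new $\tau$ tends to $2$ from above as $z\to\infty$. So it attains a maximum $2+8\epsilon>2$ at some $z_1$. For $z\ge z_1$ we redefine $\tau=2+8\epsilon+\epsilon(z-z_1)^2$. Then $\tau\in C^1$, and $\tau=z+O(z^2)$ near $0$.

Define $\Psi$ by $\Psi'/\Psi=1/\tau$ and $\Psi\sim z$ as $z\to0$. It is $C^2$ and bounded, and
\begin{equation}\label{gain}
G_\perp,\,G_\parallel\ge c\Psi^2\quad(z\le z_1),\qquad\frac\tau2-1-\tau'\ge2\epsilon\quad(z\ge z_1).
\end{equation}

\emph{Step 2: the two-point function.} Write $g=e^{2\phi}g_H$, where $g_H$ is the hyperbolic metric of $B_1$ and $\phi=v+\log\frac{1-|x|^2}2<0$. Distances $d$ and derivatives now refer to $g_H$. Let $\tilde\phi=\phi+\delta e^{Kt}$, where $\delta>0$ and $K=\max\sigma_k^{1/k}(g)$. Denote by $\mathcal A$ and $\tilde{\mathcal A}$ the Schouten endomorphisms of $e^{2\phi}g_H$ and $e^{2\tilde\phi}g_H$. Then
\[
2\phi_t=-f(\mathcal A),\qquad2\tilde\phi_t\ge-f(\tilde{\mathcal A}).
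\]
On the set where $z=\phi(x,t)-\tilde\phi(y,t)>0$, consider
\[
\Xi=\sqrt{1+t}\;e^{\phi(x,t)}\,\Psi(z)/d(x,y).
\]
As $\phi$ is Lipschitz, $d$ is bounded below on this set. Also $\Xi\to0$ when $z\to0$, when $t\to-1$, or when $x$ or $y$ tends to infinity. So $\Xi$ attains its maximum $L$, unless the set is empty. It suffices to show $L\le C(n)$, for we may then let $\delta\to0$ and $y\to x$.

At the maximum, identify the two tangent spaces by parallel transport. Let $e$ be the unit tangent of the geodesic from $y$ to $x$, and let $O=I-2e\otimes e$. The first derivatives of $\log\Xi$ give
\begin{equation}\label{first}
\nabla\phi(x)=\frac{\tau_1}de,\qquad\nabla\tilde\phi(y)=\frac\tau de,\qquad
\frac{f(\mathcal A(x))}{\tau_1}-\frac{f(\tilde{\mathcal A}(y))}\tau\le\frac1{1+t}.
\end{equation}
Let $q\in[0,1]$ and $\zeta=\zeta_1e+\zeta^\perp$. Move $x$ and $y$ along geodesics with velocities $q\zeta$ and $O\zeta$. Then $\dot z=(q\tau_1+\tau)\zeta_1/d$, $\dot d=(1+q)\zeta_1$ and
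\[
\frac{\ddot d}d=\frac{(1-q)^2\coth d+2q\tanh(d/2)}d\,|\zeta^\perp|^2\le\Big(\frac{(1-q)^2}{d^2}+\frac43\Big)|\zeta^\perp|^2 .
\]
The second derivative of $\log\Xi$ gives
\[
0\ge\frac{q^2}{\tau_1}\nabla^2\phi(\zeta,\zeta)-\frac1\tau\nabla^2\tilde\phi(O\zeta,O\zeta)-\frac{\tau'}{\tau^2}\dot z^2+\frac{\dot d^2}{d^2}-\frac{\ddot d}d .
\]
Insert \eqref{law}, \eqref{first} and $A_{g_H}=-\frac12g_H$. Since $\frac1\tau-\frac{q^2}{\tau_1}\ge-1$, we obtain
\begin{equation}\label{matrix}
\frac{q^2e^{2\phi(x)}}{\tau_1}\mathcal A(x)-\frac{e^{2\tilde\phi(y)}}\tau O\tilde{\mathcal A}(y)O\ge\frac1{d^2}\diag(G_\parallel,G_\perp,\dots,G_\perp)-2I .
\end{equation}

\emph{Step 3: conclusion.} If $z\ge z_1$, take the trace of \eqref{matrix} with $q=0$. Since $\tr\tilde{\mathcal A}>0$, \eqref{gain} gives
\[
2nd^2>(n-2)\Big(\frac\tau2-1\Big)-\tau'\ge2\epsilon .
\]
Hence $L\le\sup\Psi/d\le C$.

If $z\le z_1$, take $q=e^{-z}$, so that $q^2e^{2\phi(x)}=e^{2\tilde\phi(y)}\le1$. By \eqref{gain}, the right side of \eqref{matrix} is at least $\frac{cL^2-2}{1+t}I$. Then \eqref{mono} and \eqref{first} force $cL^2\le3$.
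\end{proof}

\begin{pro}\label{C2}
If $|v|+|Dv|\le K$ on $B_1\times[-1,0]$, then $|D^2v(0,0)|\le C(n,K)$.
\end{pro}

\begin{proof}
We compute with $g(t)$. Put $J=\sigma_1(g)$, $G=|\nabla v|^2$, $\mathcal F=\tr F$ and $\Box=F^{ij}\nabla_i\nabla_j-2\partial_t$. By \eqref{law}, $2J_t=\Delta f+2fJ$. The concavity of $f$, the Codazzi equation and the Ricci identity give
\[
\Delta f\le F^{ij}\Delta A_{ij}=F^{ij}\nabla_i\nabla_jJ+n\tr(FA^2)-\mathcal F|A|^2 .
\]
Since $f=\tr(FA)$, the Cauchy--Schwarz inequality gives $2fJ\le\frac12\mathcal F|A|^2+2n\tr(FA^2)$. Therefore
\[
\Box J\ge\tfrac12\mathcal F|A|^2-3n\tr(FA^2).
\]
The metric $e^{-2v}g$ is flat, so $\nabla^2v=-A-dv\otimes dv+\frac12Gg$ and $\nabla G=-2A\nabla v-G\nabla v$. Also $2G_t=2fG-2\langle\nabla f,\nabla v\rangle$. By the Codazzi equation the terms containing $\nabla f$ cancel in $\Box G$, and
\[
\Box G\ge2\tr(FA^2)-C\mathcal F(1+|A|).
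\]
Hence $H=J+2nG$ satisfies $\Box H\ge\mathcal F(cH^2-C)$.

Let $\eta=(1+t)(1-|x|^2)$. Then $\eta_t$, $\nabla\eta$ and $\nabla^2\eta$ are bounded. Since $\mathcal F\ge1$, at a maximum of $\eta^2H$ we get $\eta^2(cH^2-C)\le CH$. So $\eta^2H\le C$, and $|A|\le J$ concludes the proof.
\end{proof}

\section{Symmetry of entire solutions and proof of Theorem \ref{liouville}}\label{sec:sym}

Let $v$ be an entire solution. Constants may depend on $v$. For $\rho\ge0$ and any $\theta$, the formula
\begin{equation}\label{ancient}
v(x,t)=v(e^{2\theta\gamma}x)+(2\theta+\rho)\gamma,\qquad\gamma(t)=\int_t^0\frac{dt'}{2(1-\rho t')},
\end{equation}
defines a solution of \eqref{flow} for $t\le0$. We have $0\le\gamma\le|t|/2$, and $\gamma\to\infty$ as $t\to-\infty$.

In Subsections \ref{sec:harnack} and \ref{sec:limit} we take $2\theta=1$ and use the notation of \eqref{cyl}. Note that $\xi+\rho s$ increases in $s$. Let $m(s)=\min_\omega\xi(s,\omega)$, which is $1$-Lipschitz by \eqref{super}.

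\subsection{A Harnack inequality}\label{sec:harnack}

\begin{lem}\label{growth}
For any $\rho$, the function $m_*(s)=\min_{s'}\,(m(s')+(s'-s)^2)$ satisfies $|m_*-m|\le1$, and $e^{2m_*}(\rho+m_*')\le C$ almost everywhere.
\end{lem}

\begin{proof}
The function $\xi(s',\omega)+(s'-s)^2$ has its minimum at a point with $|s'-s|\le1$. There $\nabla_\omega\xi=0$, $\xi_s=2(s-s')$ and $\nabla^2\xi\ge-2I$. By \eqref{law} and \eqref{mono}, $e^{2\xi}(\rho+\xi_s)\le C$ at that point. Finally, $m_*'(s)=2(s-s')$ wherever the Lipschitz function $m_*$ is differentiable.
\end{proof}

So on $s\ge0$, $m$ is bounded above if $\rho>0$, and $e^{2m}\le C(1+s)$ if $\rho=0$. The next lemma is the only place where $n<2k+\sqrt n$ is used. Write $x=(y,x_n)$.

\begin{lem}\label{tube}
Let $n<2k+\sqrt n$. There are $a\in(0,1)$ and $c>0$, depending only on $n$ and $k$, with the following property. Suppose $e^{2v}|dx|^2$ is admissible on $\RR^n$, $0<r<c$, and $e^v\ge M$ on $\{|y|\le r,\ 1\le x_n\le3\}$. Then $e^v\ge cMr^a$ on $\overline{B_1}$.
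\end{lem}

\begin{proof}
The vector $\nu=(-1,1,\dots,1,-1)$ has $\sigma_j(\nu)=\binom nj\frac{(n-2j)^2-n}{n(n-1)}$. This is negative for $j=\min\{k,\lfloor n/2\rfloor\}$, so $\nu\notin\overline{\Gamma_k^+}$.

Let $\nu_\lambda=(-\lambda,\lambda,\dots,\lambda,-\frac12)$. Its trace is negative for $\lambda\le0$, and $\nu_\lambda\le\lambda\nu$ for $0<\lambda\le\frac12$. So we can fix $a<1$ such that the compact set $\{\nu_\lambda:-\frac12\le\lambda\le\frac1a-\frac12\}$ does not meet $\overline{\Gamma_k^+}$.

For small $\delta>0$ put $\eta=\delta(1-(x_n-2)^2)$. On $\{0<|y|<\eta\}$ define
\[
z=\log\frac{|y|}\eta,\qquad\phi=\frac1\delta\log\big(e^{-a\delta z}-1\big).
\]
Then $\tau=-d\phi/dz$ satisfies $\tau>a$ and $d\tau/dz=\delta\tau(\tau-a)$. In an orthonormal frame that starts with $y/|y|$ and ends with $e_n$,
\[
|y|\,Dz=(1,0,\dots,0)+O(\delta),\qquad|y|^2D^2z=\diag(-1,1,\dots,1,0)+O(\delta).
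\]
Consequently $|y|^2\tau^{-2}W[\phi]=\diag(\nu_{1/\tau-1/2})+O(\delta)$. Fix $\delta$ so small that $W[\phi]\notin\Gamma_k^+$ everywhere.

By \eqref{mono}, $v-\phi$ has no interior minimum in $\{r<|y|<\eta\}$. It tends to $+\infty$ as $|y|/\eta\to1$, and $e^\phi\le r^{-a}$ where $|y|=r$. Hence $e^v\ge Mr^ae^\phi$ in this region. For $r<\delta/4$ this gives $e^v\ge cMr^a$ on a fixed ball, and \eqref{super} finishes the proof.
\end{proof}

\begin{pro}\label{harnack}
In cases {\rm(2)} and {\rm(3)} of Theorem \ref{liouville}, the quantities $\xi-m(s)$, $|\nabla\xi|$ and $|\nabla^2\xi|$, computed on the cylinder, are bounded for $s\ge1$.
\end{pro}

\begin{proof}
Fix $S\ge0$ and let $T=1+e^{2m(S)}$. We have
\begin{equation}\label{slab}
\rho T\le C,\qquad|m-m(S)|\le C\quad\text{on }[S-1,S+T].
\end{equation}
For $\rho>0$ this holds because $T$ is bounded. For $\rho=0$ it holds because $m$ increases and $(e^{2m_*})'\le C$.

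Consider case (2). Let $M(s)=\max_\omega e^\xi$ and $\beta=a/(1-a)$. Let $s_0$ maximize $(S+T-s)^\beta M(s)$ on $[S,S+T]$. Put $M_0=M(s_0)$, and define $\ell\in(0,\frac12]$ by $2\ell T=S+T-s_0$. Then $M\le2^\beta M_0$ on $[s_0,s_0+\ell T]$. The monotonicity of $\xi+\rho s$ gives $M\le e^\rho M_0$ on $[s_0-1,s_0]$.

After a dilation and a rotation of $\RR^n$, the slice $\{s=s_0\}$ is the unit sphere and $e^{v(e_n)}=M_0$. By \eqref{slab}, the flow \eqref{ancient} satisfies $e^v\le M_1:=CM_0$ on $B_{\ell/2}(e_n)\times[-\ell T,0]$. Let
\[
r=c\,\ell\,e^{m(S)}/M_0,
\]
with $c$ so small that $r\le\ell/2$ and $r^2M_1^2\le\ell T$. The function $v(e_n+rx,r^2M_1^2t)-\log M_1$ is a nonpositive solution of the flow on $\overline{B_1}\times[-1,0]$. By Proposition \ref{C1}, $e^v\ge M_0/2$ on $B_{cr}(e_n)$ at time $0$.

The monotonicity along rays carries this bound outward. It gives $e^v\ge cM_0$ on $\{|y|\le cr,\ 1\le x_n\le3\}$, for a smaller $c$. Lemma \ref{tube} now yields
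\[
e^{m(s_0)}\ge cM_0r^a .
\]
By \eqref{slab} this means $\ell^\beta M_0\le Ce^{m(S)}$. Hence $M(S)\le(2\ell)^\beta M_0\le Ce^{m(S)}$.

In case (3), $M$ is bounded. The same argument works with $\beta=2$ and $r=c\ell$, using the bound $e^{m(s_0)}\ge cM_0r^2$ from \eqref{super} in place of Lemma \ref{tube}.

Thus $\xi-m$ is bounded for $s\ge0$. Now let $S\ge1$, and dilate so that $\{s=S\}$ is the unit sphere. By \eqref{slab}, $|v-m(S)|\le C$ on $B_{1/4}(x_0)\times[-T,0]$ whenever $|x_0|=1$. Rescale as above, with $M_1=Ce^{m(S)}$ and a fixed small $r$. Propositions \ref{C1} and \ref{C2} then bound $Dv$ and $D^2v$ at $(x_0,0)$.
\end{proof}

\subsection{A radial limit at infinity}\label{sec:limit}

\begin{lem}\label{limit}
In cases {\rm(2)} and {\rm(3)} there are $s_j\to\infty$ such that $\xi(s_j+s,\omega)-m(s_j)$ converges in $C^1_{loc}$ to a function $\xi_\infty$ of $s$ alone, with $|\xi_\infty'|\le1$.
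\end{lem}

\begin{proof}
By Proposition \ref{harnack}, every sequence of translates subconverges in $C^1_{loc}$ and weakly-$*$ in $W^{2,\infty}_{loc}$. The Schouten tensor of the limit lies in $\overline{\Gamma_k^+}$, by convexity. Moreover $\sigma_k$ passes to the weak limit, since minors of the Hessian are weakly continuous. By Proposition \ref{Li}, it suffices to find a limit that has $\sigma_k=0$, or that has constant $\sigma_k$ and is independent of $s$. The bound on $\xi_\infty'$ is inherited from $m$.

Write $f=\sigma_k^{1/k}(g)$, $X=\partial_s$ and $h=\xi_s=f-\rho$. Then $\mathcal L_Xg=2hg$ and $\mathcal L_XA_g=-\nabla^2h$. This gives the identities of Kazdan--Warner type (cf.\ \cite{V,Han})
\[
\dv(T_kX)=(n-k)hf^k,\qquad\dv\big(f^kX+T_{k-1}\nabla h\big)=(n-2k)hf^k .
\]
Define
\[
\mathcal E(s)=\int_{|x|<e^s}hf^k\,dV_g,\qquad V(s)=\int_{\Sp^{n-1}}e^{n\xi}d\omega=n\int_{|x|<e^s}h\,dV_g .
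\]
Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, and let $\chi_S=\chi(s-S)$. Proposition \ref{harnack} gives $|A_g|_g\le Ce^{-2m}$. So the second identity and one integration by parts yield
\begin{equation}\label{flux}
(n-2k)\int\chi_S\,\mathcal E\,ds=\int\chi_Sf^k\,dV_g+O\Big(e^{(n-2k)m(S)}\sup_{|s-S|\le1}|h|\Big).
\end{equation}
We also have $|\mathcal E|\le Ce^{(n-2k)m}$ for large $s$. For $k<n$ this follows from the first identity. For $k=n$ it follows from \eqref{flux} and $|\mathcal E'|\le Ce^{(n-2k)m}$. There are three cases as $s\to\infty$.

\emph{Case $\liminf m=-\infty$.} Choose $s_j$ with $m(s_j)\to-\infty$. Since $f$ is bounded, the limit has $\sigma_k=0$.

\emph{Case $m$ bounded.} Then $\mathcal E$ and $V$ are bounded, so
\[
\int_{\RR^n}|h|^{k+1}dV_g\le\int_{\RR^n}(f-\rho)(f^k-\rho^k)\,dV_g<\infty .
\]
Every limit is independent of $s$ and has constant $\sigma_k$.

\emph{Case $\rho=0$ and $m\to\infty$.} Here $h=f\le Ce^{-2m}\to0$, so every limit is independent of $s$. The functions $\mathcal Y=V^{(2k-n)/n}\mathcal E$ and $\hat f=V^{2/n}f$ are bounded. Let $\langle\cdot\rangle$ be the average over a slice with respect to $e^{n\xi}d\omega/V$. Then
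\[
V'/V=n\langle f\rangle,\qquad V^{2/n}\mathcal Y'=\langle\hat f^{k+1}\rangle-(n-2k)\mathcal Y\langle\hat f\rangle .
\]
In particular $V'/V$ and $\mathcal Y'$ tend to $0$. So \eqref{flux} becomes $(n-2k)\mathcal Y(S)=\int\hat f^kd\pi_S+o(1)$, where $d\pi_S=\chi_SV^{-1}dV_g$ is a probability measure. Therefore
\[
V(S)^{2/n}\frac d{dS}\int\chi_S\mathcal Y\,ds=\frac12\iint\big(\hat f(x)-\hat f(y)\big)\big(\hat f(x)^k-\hat f(y)^k\big)\,d\pi_S(x)\,d\pi_S(y)+o(1).
\]
Now $\mathcal Y$ is bounded, while $V(S)^{2/n}\le CS$ by Lemma \ref{growth}. So the nonnegative double integral tends to $0$ along some sequence $s_j\to\infty$. The corresponding limit has constant $\sigma_k$ on a slab. Being independent of $s$, it has constant $\sigma_k$ everywhere.
\end{proof}

\subsection{Propagation of symmetry}
Reflection arguments for conformal flows go back to Ye \cite{Ye} and Guan and Wang \cite{GW2}. The point at infinity is handled by Lemma \ref{conical}, as in \cite{LL,CLN}.

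\begin{lem}\label{reflect}
Let $\rho\ge0$, let $\theta$ be arbitrary, and consider the flow \eqref{ancient}. Suppose that for some $t_j\le0$ and constants $c_j$, the functions $v(\cdot,t_j)-c_j$ converge in $C^1_{loc}(\RR^n\setminus\{x_0\})$ to a function $v_\infty$ of $r=|x-x_0|$ with $-2\le rv_\infty'\le0$. Then $v(\cdot,0)$ is radial about $x_0$.
\end{lem}

\begin{proof}
Use coordinates centered at $x_0$. Let $B=B_\lambda(z)$ with $\lambda<|z|$, and put
\[
x^*=z+\frac{\lambda^2(x-z)}{|x-z|^2},\qquad v^*(x,t)=v(x^*,t)+2\log\frac\lambda{|x-z|}.
\]
Then $v^*$ is an admissible solution of the flow on $\overline B\setminus\{z\}$, and $v^*=v$ on $\partial B$.

\emph{Step 1: $v^*\ge v$ in $B\setminus\{z\}$ at time $t_j$, for large $j$.} The bounds on $v_\infty'$ give
\[
v_\infty^*-v_\infty\ge2\log\frac\lambda{|x-z|}+2\min\Big\{0,\log\frac{|x|}{|x^*|}\Big\}.
\]
We also have $\lambda^2|x|^2-|x-z|^2|x^*|^2=(|z|^2-\lambda^2)(\lambda^2-|x-z|^2)$. Hence $v_\infty^*-v_\infty\ge c(\lambda-|x-z|)$ on $B\setminus\{z,0^*\}$.

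By the $C^1$ convergence, the claim holds outside any two small balls around $z$ and $0^*$. Choose these balls so small that on each of them $\max v_\infty$ is less than the boundary minimum of $v_\infty^*$. The minimum principle for $e^{(n-2)v^*/2}$ then gives the claim inside them.

\emph{Step 2: $v^*\ge v$ up to time $0$.} Define $v^*(z,t)\in(-\infty,\infty]$ as the lower limit at $z$. By \eqref{ancient}, $v^*$ is lower semicontinuous on $\overline B\times[t_j,0]$. It is also bounded below there. Suppose $v^*<v$ somewhere, and consider
\[
\Phi_\epsilon=e^{-Kt}(v^*-v)-\epsilon(x_1-z_1).
\]
On $\{x=z\}$ this function does not depend on $\epsilon$. So by Lemma \ref{conical}, its minimum is attained on that set for at most one value of $\epsilon$.

For every other small $\epsilon$, the minimum is attained at a point with $x\in B\setminus\{z\}$, $t>t_j$ and $v^*-v\le-c<0$, where $c$ does not depend on $\epsilon$. At this point $Dv^*=Dv+O(\epsilon)$ and $D^2v^*\ge D^2v$. Thus $f(W[v^*])\le f(W[v])+O(\epsilon)$, and
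\[
2K(v^*-v)\ge2(v^*-v)_t=e^{-2v}f(W[v])-e^{-2v^*}f(W[v^*])\ge C_0(v^*-v)-O(\epsilon).
\]
Here $C_0$ does not depend on $K$ or $\epsilon$. Taking $K=C_0$ and letting $\epsilon\to0$ gives a contradiction.

\emph{Step 3.} For a unit vector $e$, take $z=Re$ and $\lambda=R-1/R$, and let $R\to\infty$. We get $v(x,0)\le v(x-2(x\cdot e)e,0)$ whenever $x\cdot e>0$. Since $e$ is arbitrary, $v(\cdot,0)$ is radial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Suppose $\theta<0$. Then $\rho>0$, and $v(\cdot,t)-(2\theta+\rho)\gamma$ tends to the constant $v(0)$ in $C^1_{loc}(\RR^n)$ as $t\to-\infty$. By Lemma \ref{reflect}, $v$ is radial about every point, and hence constant. This contradicts admissibility. So $\theta>0$, and we take $2\theta=1$.

Cases (2) and (3) follow from Lemmas \ref{limit} and \ref{reflect}, with $t_j$ defined by $\gamma(t_j)=s_j$.

It remains to treat $n\le2k$ and $\rho<0$. Let $\zeta=\xi+\rho s$. The inequality $\Ric_g(\partial_s,\partial_s)\ge0$ reads
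\[
(n-1)\zeta_{ss}+\Delta_\omega\zeta\le-(n-2)|\nabla_\omega\zeta|^2\le0 .
\]
By Lemma \ref{growth}, $(e^{2m_*+2\rho s})'\le Ce^{2\rho s}$, so $\min_\omega\zeta$ is bounded above. The translates of $\zeta$ therefore increase to a lower semicontinuous supersolution that is independent of $s$ and has a finite minimum. By the strong minimum principle it is constant. By Dini's theorem, $\zeta(s,\cdot)$ converges to this constant uniformly.

For $O\in\mathrm O(n)$ and $\lambda\ge0$, the function $v^\lambda(x)=v(e^\lambda Ox)+\lambda$ solves \eqref{E}. We have $\partial_\lambda v^\lambda>|\rho|$, and $v^\lambda-v\to|\rho|\lambda$ at infinity. So there is a least $\lambda\ge0$ with $v^\lambda\ge v$. If it were positive, the two solutions would touch. The strong maximum principle would then make them equal, contrary to their behavior at infinity. Thus $v(Ox)\ge v(x)$ for every $O$, and $v$ is radial.
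\end{proof}

\end{document}
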